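# A short proof of the characterization of hypergenerated Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Donne, Nalon, Paddeu and Verzellesi proved that three properties of a Carnot group are equivalent: it is hypergenerated; boundaries with locally constant normal are flat; and the intrinsic and restricted distances on smooth non-characteristic hypersurfaces are locally bi-Lipschitz equivalent. We give a short elementary proof. For the metric statement, we project one control onto the hypersurface, halve the distance to the target, and repeat. The argument needs only continuity of the horizontal normal, so it also covers intrinsic $C^1$ surfaces, in any codimension.

## 1. Introduction

### Setting

Let $G$ be a Carnot group with stratified Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_s$ and a scalar product on $V_1$. We identify $G$ with $\mathfrak g$ through the exponential map, so the identity is $0$ and subalgebras are subgroups. We write $\pi_i$ for the projection onto $V_i$, $\delta_r$ for the dilations, and $L_x$ for the left translations. The Baker–Campbell–Hausdorff formula gives
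$$
\pi_1(xy)=\pi_1x+\pi_1y,\qquad \pi_2(xy)=\pi_2x+\pi_2y+\tfrac12[\pi_1x,\pi_1y]. \tag{1.1}
$$
Each $Y\in\mathfrak g$ acts as a left-invariant vector field: $Yf(x)=\frac{d}{dt}\big|_{t=0}f(x\cdot tY)$.

**Hypergenerated groups.** For a subspace $P\subset V_1$, consider the subalgebra
$$
W_P=P\oplus V_2\oplus\dots\oplus V_s=\pi_1^{-1}(P).
$$
It is a *vertical hyperplane* if $P$ is a hyperplane of $V_1$. The group $G$ is *hypergenerated* if every hyperplane $P\subset V_1$ generates $W_P$ as a Lie algebra.

**Distances.** An absolutely continuous curve $\gamma:[0,1]\to G$ is *horizontal*, with *control* $u\in L^1([0,1];V_1)$, if $\dot\gamma=dL_\gamma u$ almost everywhere. Its length is $\|u\|_1$. For $S\subset G$, the *intrinsic distance* $d_S(p,q)\in[0,\infty]$ is the infimum of the lengths of horizontal curves in $S$ from $p$ to $q$. The Carnot–Carathéodory distance is $d=d_G$, and $B(q,R)$ denotes its open balls. Clearly $d\le d_S$. An embedded submanifold $S$ is *non-characteristic* if $T_xS+dL_xV_1=T_xG$ for all $x\in S$.

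**Constant normal.** A measurable set $E$ has *finite perimeter* in an open set $B$ if the distributions $Y\mathbf 1_E$, for $Y\in V_1$, are finite measures in $B$. It has *constant normal* $\nu$ there, where $\nu\in V_1$ is a unit vector, if in $B$
$$
\nu\mathbf 1_E\ge0\qquad\text{and}\qquad Y\mathbf 1_E=0\quad\text{for all }Y\in\nu^\perp\subset V_1. \tag{1.2}
$$
The boundary $\partial E$ is the set of points all of whose neighbourhoods meet both $E$ and its complement in positive Lebesgue measure.

**Theorem 1** (Le Donne–Nalon–Paddeu–Verzellesi [9, Theorem 1.1]). *For a Carnot group $G$, the following are equivalent.*

1. *$G$ is hypergenerated.*
2. *If $E$ has finite perimeter and constant normal $\nu$ in a ball $B=B(q,R)$ with $q\in\partial E$, then $\partial E\cap B=qW_{\nu^\perp}\cap B$.*
3. *On every smooth non-characteristic hypersurface $S\subset G$, the distances $d_S$ and $d$ are locally bi-Lipschitz equivalent.*

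Condition (2) is stated in the precise form given in [9, Theorem 4.1].

### Previous results

In the Heisenberg groups $\mathbb H^n$, $n\ge2$, property (2) is due to Monti [11]. Pinamonti, Stefani and Verzellesi [13] extended it to hypergenerated groups of step two, which they call plentiful. Antonelli and Le Donne [3] proved (3) in $\mathbb H^n$, $n\ge2$, even for intrinsic Lipschitz graphs. They followed a suggestion of Fässler and Orponen and used a result of Citti, Manfredini, Pinamonti and Serra Cassano.

The only proof of the general theorem that we know is the one in [9]. Its main part is (1)⇒(3), which takes about seven pages. An induction on iterated brackets shows that $S$ is an equiregular sub-Riemannian manifold. The weak tangents of such manifolds, defined by ultralimits, are identified using Bellaïche's nilpotent approximation [5] with moving base points and a convergence theorem for Carnot–Carathéodory distances [4]. A differentiation theorem for contact maps is then proved and applied to the inclusion of $S$ in $G$. For (1)⇒(2), the proof in [9] refers to arguments in [11] and [12].

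### What is new

Our proof uses none of these tools, and it does not use the ball-box theorem. To prove (3) we take no brackets of vector fields on $S$. We need only Peano's existence theorem and the horizontal connectivity of the single group $W_P$.

This gives a stronger result at no extra cost. Following [6], a map $f:\Omega\to\mathbb R^k$ on an open set $\Omega\subset G$ is of class $C^1_H$ if $f$ and its distributional derivatives $Yf$, $Y\in V_1$, are continuous. Every $C^1$ map is $C^1_H$. Write
$$
A_x:V_1\to\mathbb R^k,\qquad A_xY=Yf(x).
$$

**Theorem 2.** *Let $G$ be any Carnot group, let $f:\Omega\to\mathbb R^k$ be of class $C^1_H$, and let $x_0\in S=f^{-1}(0)$. Suppose that $A_{x_0}$ is onto and that $P=\ker A_{x_0}$ generates $W_P$. Then $d_S$ and $d$ are bi-Lipschitz equivalent on a neighbourhood of $x_0$ in $S$.*

To our knowledge, Theorem 2 is new in this generality. The method of [9] does not apply to it, because $C^1_H$ surfaces can be fractal in the Euclidean sense in every non-abelian Carnot group [10].

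We also give a direct proof of (1)⇒(2) on the whole ball, using the observation that vertical slices of a ball are continuous images of convex sets. Both converse implications follow from one explicit quadratic polynomial.

Several ideas are borrowed. The halving scheme is the successive approximation in the proof of Banach's open mapping theorem. Vertical subgroups as blow-ups of $C^1_H$ surfaces appear in [6], and Peano's theorem is a familiar source of curves on such surfaces; see for example [2]. The fact that invariant directions are closed under brackets is used in [7] and [1]. The reduction to the second layer in Section 5 is [9, Proposition 3.3], which we reprove in a few lines. The use of $W_P$ as a counterexample to (3) is also from [9].

## 2. Standard facts

Besides Peano's theorem, we use four textbook facts; see [8] for background.

**(A) The distance.** The distance $d$ is left-invariant, induces the usual topology, has compact closed balls, and satisfies $d(\delta_rx,\delta_ry)=r\,d(x,y)$.

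**(B) The endpoint map.** The curve that starts at $p$ with control $u$ ends at $p\cdot\operatorname{End}(u)$, where $\operatorname{End}:L^1([0,1];V_1)\to G$ is continuous and
$$
\pi_1\operatorname{End}(u)=\int_0^1u,\qquad \operatorname{End}(ru)=\delta_r\operatorname{End}(u).
$$
Continuity holds because the derivative of each layer of the curve is linear in $u$, with coefficients polynomial in the lower layers. The curve is thus obtained from $u$ by $s$ successive integrations.

**(C) Chow's theorem for groups.** If $P$ generates $W_P$ as a Lie algebra, then every $w\in W_P$ is a finite product of elements of $P$. Equivalently, $w=\operatorname{End}(u)$ for a piecewise constant control $u$ with values in $P$. No bound on $u$ will be needed.

**(D) Mollification.** Let $\eta_\varepsilon\ge0$ be smooth, of integral $1$, and supported in $B(0,\varepsilon)$. For $f\in L^1_{\rm loc}(\Omega)$, the function
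$$
f_\varepsilon(x)=\int\eta_\varepsilon(y)f(yx)\,dy
$$
is smooth on $\{x:\overline{B}(0,\varepsilon)\cdot x\subset\Omega\}$. As $\varepsilon\to0$ it converges to $f$ in $L^1_{\rm loc}$, and locally uniformly if $f$ is continuous. Left invariance gives $Y(f_\varepsilon)=(Yf)_\varepsilon$ for all $Y\in\mathfrak g$.

Finally, if $\gamma$ is a horizontal curve in $\Omega$ with control $u$, then
$$
f(\gamma(t))-f(\gamma(0))=\int_0^tA_{\gamma(t')}u(t')\,dt'. \tag{2.1}
$$
For $f\in C^1$ this is the chain rule. For $f\in C^1_H$, apply it to $f_\varepsilon$ and let $\varepsilon\to0$.

## 3. Proof of Theorem 2 and of (1)⇒(3)

After a left translation we may assume $x_0=0$.

**Halving lemma.** *Under the hypotheses of Theorem 2, there are $\rho,C>0$ with the following property. For all $p,q\in S\cap B(0,\rho)$, some horizontal curve in $S$ of length at most $C\,d(p,q)$ joins $p$ to a point $p'$ with $d(p',q)\le\frac12d(p,q)$.*

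*Proof.* Suppose not. Then there are $p_j,q_j\in S$ tending to $0$ for which the conclusion fails with $C=j$. In particular, $r_j=d(p_j,q_j)$ is positive and tends to $0$. The points
$$
w_j=\delta_{1/r_j}(p_j^{-1}q_j)
$$
lie on the unit sphere. Passing to a subsequence, we may assume $w_j\to w$.

*Step 1: $w\in W_P$.* Choose controls $v_j$ with $\operatorname{End}(v_j)=w_j$ and $\|v_j\|_1\le2$. The curve $\sigma_j$ that starts at $p_j$ with control $r_jv_j$ ends at $q_j$, and $\sigma_j\to0$ uniformly. For large $j$, (2.1) and (B) give
$$
0=\frac{f(q_j)-f(p_j)}{r_j}=\int_0^1A_{\sigma_j}v_j=A_0\pi_1w_j+\int_0^1(A_{\sigma_j}-A_0)v_j .
$$
The last integral tends to $0$. Hence $A_0\pi_1w=0$, that is, $w\in W_P$.

*Step 2: projecting a control.* By (C), $w=\operatorname{End}(u)$ for a piecewise constant control $u$ with values in $P$. For $x$ near $0$ the map $A_x$ is onto, so the orthogonal projection of $V_1$ onto $\ker A_x$,
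$$
\Pi_x=I-A_x^*(A_xA_x^*)^{-1}A_x,
$$
is continuous in $x$. Consider the equation
$$
\dot\gamma_j(t)=r_j\,dL_{\gamma_j(t)}\,\Pi_{\gamma_j(t)}u(t),\qquad \gamma_j(0)=p_j .
$$
Any solution has length at most $r_j\|u\|_1$. So for large $j$ it stays in a fixed compact ball on which $\Pi$ is continuous. Peano's theorem, applied on each interval where $u$ is constant, therefore gives a solution on all of $[0,1]$.

The control of $\gamma_j$ is $r_ju_j$, where $u_j=\Pi_{\gamma_j}u$. Since $A_{\gamma_j}u_j=0$, formula (2.1) shows that $\gamma_j$ lies in $S$. Since $\gamma_j\to0$ uniformly, $u_j\to\Pi_0u=u$ uniformly. By (A) and (B),
$$
\frac{d(\gamma_j(1),q_j)}{r_j}=d\big(\operatorname{End}(u_j),w_j\big)\longrightarrow d(w,w)=0 .
$$
Thus, for large $j$, the curve $\gamma_j$ has length at most $jr_j$ and ends within $r_j/2$ of $q_j$. This contradicts the choice of $p_j$ and $q_j$. ∎

*Proof of Theorem 2.* Let $p,q\in S\cap B(0,\rho/3)$. Start at $y_0=p$ and apply the lemma repeatedly with the same target $q$. This gives points $y_i\in S$ with
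$$
d(y_i,q)\le2^{-i}d(p,q),
$$
and horizontal curves in $S$ from $y_i$ to $y_{i+1}$ of length at most $2^{-i}C\,d(p,q)$. The lemma applies at every stage, because $d(0,y_i)\le d(0,q)+d(p,q)<\rho$.

Run through the $i$-th curve during the time interval $[1-2^{-i},1-2^{-i-1}]$. The resulting control has $L^1$ norm at most $2C\,d(p,q)$. Its trajectory from $p$ lies in $S$ and ends at $\lim y_i=q$. Hence
$$
d(p,q)\le d_S(p,q)\le2C\,d(p,q).\qquad ∎
$$

*Proof of (1)⇒(3).* Let $S$ be a non-characteristic hypersurface, smooth or merely $C^1$, and let $x_0\in S$. In a neighbourhood $\Omega$ of $x_0$, the set $S$ is the zero set of a $C^1$ submersion $f:\Omega\to\mathbb R$. Being non-characteristic means that $A_{x_0}\neq0$. So $P=\ker A_{x_0}$ is a hyperplane, and by (1) it generates $W_P$. Apply Theorem 2 and note that $d\le d_S\le d_{S\cap\Omega}$. ∎

## 4. Proof of (1)⇒(2)

We may assume $q=0$. Put $P=\nu^\perp$ and $\tau(x)=\langle\pi_1x,\nu\rangle$. The level sets of $\tau$ are the cosets of $W_P$.

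Each slice $B(0,r)\cap\{\tau=c\}$ is connected. Indeed, by (B) it is the image under the continuous map $\operatorname{End}$ of the convex set
$$
\Big\{u:\ \|u\|_1<r,\ \int_0^1\langle u,\nu\rangle=c\Big\}.
$$
This also shows that a non-empty slice has $|c|<r$ and contains $c\nu$.

Let $h_\varepsilon=(\mathbf 1_E)_\varepsilon$. By (1.2) and (D), on $B(0,R-\varepsilon)$ we have $\nu h_\varepsilon\ge0$ and $Yh_\varepsilon=0$ for all $Y\in P$. The vector fields that annihilate $h_\varepsilon$ on this ball are closed under brackets. By (1), they include all of $W_P$. So $h_\varepsilon$ is locally constant, hence constant, on each slice of this ball:
$$
h_\varepsilon(x)=h_\varepsilon(\tau(x)\nu).
$$
Since $\nu h_\varepsilon\ge0$, the right-hand side is a nondecreasing function of $\tau(x)$.

Along some sequence $\varepsilon\to0$, we have $h_\varepsilon\to\mathbf 1_E$ outside a null set $N$. Therefore
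$$
\mathbf 1_E(x)\le\mathbf 1_E(y)\qquad\text{whenever }x,y\in B\setminus N\text{ and }\tau(x)\le\tau(y).
$$
Because $0\in\partial E$, both $E\setminus N$ and $E^c\setminus N$ accumulate at $0$. It follows that a point of $B\setminus N$ lies in $E$ if $\tau>0$ there, and outside $E$ if $\tau<0$ there. Thus $E$ agrees with $\{\tau>0\}$ almost everywhere in $B$, and $\partial E\cap B=W_P\cap B$. ∎

## 5. The converse implications

Suppose that a subspace $P\subset V_1$ does not generate $W_P$. We claim that $[P,P]\ne V_2$. Otherwise, let $\mathfrak h$ be the subalgebra generated by $P$. For $X\in V_1$, the derivation $\operatorname{ad}X$ maps $P$ into $V_2\subset\mathfrak h$, so it preserves $\mathfrak h$. By induction $V_{i+1}=[V_1,V_i]\subset\mathfrak h$ for all $i\ge2$. Thus $\mathfrak h=W_P$, a contradiction.

Choose a linear form $\mu$ on $V_2$ and a vector $z\in V_2$ with $\mu([P,P])=0$ and $\mu(z)=1$. Write $\pi_1x=a(x)+b(x)$, with $a(x)\in P^\perp$ and $b(x)\in P$, and define
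$$
g(x)=\mu\big(\pi_2x-\tfrac12[a(x),b(x)]\big).
$$
For $Y\in P$, formula (1.1) gives
$$
Yg=\tfrac12\mu\big([a+b,Y]-[a,Y]\big)=\tfrac12\mu([b,Y])=0. \tag{5.1}
$$
Moreover, $g(tz)=t$, and $g$ vanishes on $P^\perp$.

If (1) fails, we can take $P=\nu^\perp$ for a unit vector $\nu\in V_1$.

**Property (3) fails.** The hypersurface $W_P$ is smooth and non-characteristic. A horizontal curve $\gamma$ in $W_P$ has control $(\pi_1\gamma)'\in P$, so $g$ is constant along it by (5.1). Hence $d_{W_P}(0,tz)=\infty$ for every $t\ne0$, although $tz\to0$ as $t\to0$.

**Property (2) fails.** Let $F(x)=\langle\pi_1x,\nu\rangle+g(x)$ and $E=\{F>0\}$. Then $F(0)=0$, $\nu F(0)=1$, and $YF=0$ for all $Y\in P$. Choose a ball $B$ centred at $0$ with $\nu F>0$ on $\overline B$. Near $\overline B$, the boundary of $E$ is the smooth hypersurface $\{F=0\}$, which contains $0$.

By the divergence theorem, $E$ has finite perimeter in $B$, and its normal is the normalized horizontal gradient of $F$, namely $\nu$. Every vertical hyperplane contains the line $\mathbb Rz$, whereas $F(tz)=t$. So $\partial E$ does not agree with a vertical hyperplane in any neighbourhood of $0$.

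This completes the proof of Theorem 1. ∎

## 6. Two complements

### Higher codimension

The same arguments give the higher-codimension characterizations of [9, Theorems 4.6 and 5.1].

**Corollary 3.** *For $1\le k<\dim V_1$, the following are equivalent.*

- (i) *Every subspace $P\subset V_1$ of codimension $k$ generates $W_P$.*
- (ii) *If $S$ is a smooth non-characteristic submanifold of codimension $k$, and $T_xS\cap dL_xV_1=dL_xP$ for a fixed $P\subset V_1$ and all $x\in S$, then $S$ is locally a coset of $W_P$.*
- (iii) *On every smooth non-characteristic submanifold $S$ of codimension $k$, the distances $d_S$ and $d$ are locally bi-Lipschitz equivalent.*

*In (iii), "smooth" may be replaced by "$C^1$".*

*Proof.* Assume (i). Then (iii), in its $C^1$ form, follows from Theorem 2. In (ii), the fields in $P$ are tangent to $S$. So are their brackets, and hence all fields in $W_P$. Since $\dim W_P=\dim S$, the manifold $S$ is locally a coset of $W_P$.

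If (i) fails for $P$, use the notation of Section 5. As there, $W_P$ violates (iii). Fix $0\ne\nu\in P^\perp$ and consider the map $a+g\nu:G\to P^\perp$. Its horizontal differential vanishes on $P$ everywhere and is onto near $0$. So its zero set satisfies the hypothesis of (ii) near $0$. This set contains $0$ but no point $tz$ with $t\ne0$, so (ii) fails. ∎

### The bi-Lipschitz constant

The last line of the proof of [9, Theorem 5.1] asserts that the local constant can be taken arbitrarily close to $1$. This is not part of the theorem stated there, and it does not hold in general.

Take the hypergenerated group $\mathbb H^2$, with orthonormal $X_1,\dots,X_4$ and $[X_1,X_2]=[X_3,X_4]=T$. Let $P=\operatorname{span}(X_1,X_2,X_3)$. A suitably oriented unit half-circle from $0$ to $2X_3$ in the $(X_3,X_4)$-plane lifts to a horizontal curve of length $\pi$, ending at $w=2X_3+\frac\pi2T\in W_P$.

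Any horizontal curve in $W_P$ from $0$ to $w$ projects to a closed curve of signed area $\pi/2$ in the $(X_1,X_2)$-plane. By the isoperimetric inequality, its length is at least $\sqrt2\,\pi$. Dilating, we get
$$
d_{W_P}(0,\delta_rw)\ge\sqrt2\;d(0,\delta_rw)\qquad\text{for all }r>0 .
$$
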